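\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\bo}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{spectralthm}{Main spectral theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Long-time conservation of charges\\
in perturbed integrable quantum spin chains}
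\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local charges of an integrable quantum spin chain survive
a perturbation of size $\eps$ for times exceeding $1/\eps$ by a power of
$1/\eps$. The result covers chains whose charges are generated by the boost
operator, including the Heisenberg, XXZ and XYZ chains, and every bounded
finite-range perturbation, translation invariant or not. It holds in the
thermodynamic limit, in mean square in the Gibbs state at any positive
temperature. The energy current is conserved up to time $\eps^{-a}$ for
every $a<4/3$, and the $n$-th charge for every $a<1+3^{1-n}$. For the
Heisenberg chain with second-neighbor exchange $\eps$, both exponents
increase by one, which excludes relaxation on the kinetic time scale
$\eps^{-2}$. The main ingredient is a positive commutator estimate for the
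boost. It shows that the golden rule rate of the energy current, computed
with time cutoff $t$, grows more slowly than any power of $t$. The lifetime
$\eps^{-2}$ predicted for generic perturbations is not reached.
\end{abstract}

\section{Introduction}\label{sec:intro}

A perturbation of size $\eps$ changes the conserved quantities of an
integrable system at speed $O(\eps)$, so they persist for times
$o(1/\eps)$. For an extended quantum system they are expected to persist
much longer. The first-order drift should average out, and Fermi's golden
rule then predicts a lifetime of order $\eps^{-2}$. This separation of
time scales underlies the theory of prethermalization near integrability
\cite{MRD,DBD} and of heat transport in almost integrable chains \cite{JHR}.

For a general perturbation of an interacting integrable spin chain, the
best rigorous lifetime has remained, to our knowledge, the elementary one,
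$1/\eps$. The obstacle is resonance. The unperturbed chain has transitions
of arbitrarily small frequency, and one must show that few of them change
the charges. We prove a quantitative statement of this kind, without using
Bethe eigenstates or form factors, and deduce a power improvement of the
lifetime for every charge of the boost hierarchy.

\subsection{Spin chains, boost charges, and Gibbs states}

We work on the chain $\Z$ with a copy of $\C^d$ at each site. The
unperturbed Hamiltonian and its boost operator are the formal sums
\[
 H=\sum_x h_x,\qquad B=\sum_x x\,h_x,
\]
where the $h_x$ are the translates of a self-adjoint local observable. Set
\begin{equation}\label{eq:formal}
 Q_1=H,\qquad Q_{m+1}=i[Q_m,B].
\end{equation}
Thus $Q_2$ is the total energy current. For the XYZ chain, and more
generally for chains obtained from a regular solution of the Yang--Baxter
equation of difference form, the $Q_m$ are commuting sums of local
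densities $q^{(m)}_x$ \cite{Tetelman,SW}. Our index is one less than the
index usual in that literature.

The perturbed Hamiltonian is $H+\eps\sum_xv_x$. We denote its Heisenberg
evolution by $\alpha^\eps_t$, and its infinite-volume Gibbs state at a
fixed inverse temperature $0\le\beta<\infty$ by $\omega_\eps$. For
$\eps=0$ we write $\alpha_t$ and $\omega$. Given a state $\varphi$, put
$\|X\|_\varphi=\varphi(X^*X)^{1/2}$. With
$Q_{n,\Lambda}=\sum_{x\in\Lambda}q^{(n)}_x$, we measure the drift of the
$n$-th charge by
\begin{equation}\label{eq:Delta}
 \Delta_n(t)=\limsup_{|\Lambda|\to\infty}|\Lambda|^{-1/2}
 \bigl\|\alpha^\eps_t(Q_{n,\Lambda})-Q_{n,\Lambda}\bigr\|_{\omega_\eps},
\end{equation}
where $\Lambda$ runs over finite intervals. The normalization is that of
thermal fluctuations. Indeed, $\Delta_n(t)^2/2$ is the loss, between times
$0$ and $t$, of the symmetrized autocorrelation of $Q_n$ per site.

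\subsection{Main stability result and longer lifetimes}

\paragraph{Hypotheses.}
We assume that $Q_1,\dots,Q_n$ commute; see Assumption~\ref{ass:boost}.
For $n=2$ this says only that the energy current is conserved. The terms
$v_x$ are self-adjoint, with uniformly bounded range and norm, and are
otherwise arbitrary.

\paragraph{Main result (Theorem~\ref{thm:main}).}
For every $\eta>0$, all small $\eps$ and all $t\in\R$,
\begin{equation}\label{eq:intro-main}
 \Delta_2(t)^2\le C_\eta\,\eps^{-\eta}
        \bigl(\eps^2|t|+\eps^{8/3}t^2\bigr).
\end{equation}
The first term has the form predicted by the golden rule and dominates for
$|t|\le\eps^{-2/3}$. The second limits the estimate to times
$\eps^{-4/3+o(1)}$. More generally, for every $n\ge2$,
\begin{equation}\label{eq:intro-life}
 \lim_{\eps\to0}\ \sup_{|t|\le\eps^{-a}}\Delta_n(t)=0
 \qquad\text{if }a<1+3^{1-n}.
\end{equation}

\paragraph{Longer intervals.}
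Some perturbations agree with an integrable deformation of $H$ up to an
error of order $\eps^\rho$, with $\rho\ge2$. The elementary argument then
gives the lifetime $\eps^{-\rho}$. Corollary~\ref{cor:order} extends
\eqref{eq:intro-life} in this case to all $a<\rho+3^{1-n}$.

\paragraph{Scope.}
We do not obtain the predicted exponents $2$ and $2\rho$. The estimates
concern equilibrium fluctuations, and make no assertion about initial
states at a macroscopic distance from equilibrium.

\subsection{Relation to earlier work}

Golden rule equations for weakly broken conservation laws were derived,
nonrigorously, by Mallayya, Rigol and De Roeck \cite{MRD} and by Durnin,
Bhaseen and Doyon \cite{DBD}. Rigorous prethermalization theorems give much
longer times under a spectral separation hypothesis. Abanin, De Roeck, Ho
and Huveneers \cite{ADHH} treat fast driving and unperturbed Hamiltonians
with integer spectrum; see also Gallone \cite{Gallone}. Yin and Lucas
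\cite{YL} treat Hamiltonians with a gap in the many-body spectrum. These
hypotheses do not protect the charges of the Heisenberg chain at positive
temperature.

The closest result is that of Surace and Motrunich \cite{SM}. They
construct perturbations of every order $\rho$ from the long-range
deformations of Bargheer, Beisert and Loebbert \cite{BBL}, prove the
lifetime $\eps^{-\rho}$, and predict $\eps^{-2\rho}$. Their bound holds
for every initial state. It estimates the instantaneous drift, and gives
the same time scale in the norm \eqref{eq:Delta}. The principal example is
the Heisenberg chain with second-neighbor exchange, for which Jung, Helmes
and Rosch \cite{JHR} found an anomalously large heat conductivity and an
almost conserved current; further such charges were found in \cite{KMG}.
For this chain the known lifetime $\eps^{-2}$ coincides with the generic
kinetic time. Our exponent $7/3$ proves that its current relaxes more slowly.

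For classical lattices, Grava, Maspero, Mazzuca and Ponno \cite{GMMP}
prove adiabatic invariance of the Toda integrals in the
Fermi--Pasta--Ulam--Tsingou chain, and \cite{VMSM} develops the classical
counterpart of \cite{SM}. These bounds also come from the instantaneous
drift.

Several standard ideas enter the proof. The spectral estimate is a
positive commutator argument in the tradition of Putnam and Mourre
\cite{Putnam,Mourre}. The variation of the Gibbs state is controlled by a
form of Bogoliubov's inequality, and two Gibbs states are compared by
Araki's expansionals \cite{Araki69}. Correcting an almost conserved
quantity and differentiating it along the true evolution is a classical
averaging device; see \cite{CM} for the thermodynamic limit and
\cite{Huang} for an integrable partial differential equation. The new step
is to use the lattice boost to bound the resonant part of the drift.

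\subsection{Applications}

Section~\ref{sec:examples} applies the theorem to XYZ and $SU(d)$ exchange
chains and to weakly coupled ladders. Each realization of a weak bounded
random field is an admissible perturbation. We then verify that
second-neighbor exchange has order two, and deduce that the heat current
autocorrelation has a plateau throughout the intervals above.

\subsection{Proof strategy and organization}

\paragraph{Low frequencies of the drift.}
Write $\delta_m=i[Q_m,\,\cdot\,]$. Consider a transition that changes $H$
by $\lambda_1$ and $Q_2$ by $\lambda_2$. By \eqref{eq:formal}, the boost
moves $\lambda_1$ at speed $|\lambda_2|$. Hence the transitions that
change the current cross the resonance $\lambda_1=0$ transversally. Local
observables vary smoothly under the boost, so they cannot concentrate on
such transitions. The precise statement is the following.

\begin{spectralthm}[Theorem~\ref{thm:spectral}]
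Let $\theta_n=3^{2-n}$. For every local observable $f$ and every $\eta>0$,
\begin{equation}\label{eq:intro-spectral}
 \Bigl\|\int_0^t\alpha_s\Bigl(\delta_n\sum_xc_xf_x\Bigr)ds\Bigr\|_\omega^2
 \le C\,t^{2-\theta_n+\eta}\sum_x|c_x|^2\qquad(t\ge1),
\end{equation}
uniformly over finitely supported sequences $c$.
\end{spectralthm}

For $n=2$, the left side divided by $t$ is the golden rule rate with time
cutoff $t$. The exponent $2-\theta_2=1$ cannot be lowered; see
Section~\ref{sec:sharp}. The boost preserves neither translations nor the
Gibbs state. Both defects are handled by working, at time scale $s$, on
intervals only slightly longer than $s$.

\paragraph{Corrected charges.}
We add to $Q_2$ a correction built from the unperturbed evolution up to
time $T$. By \eqref{eq:intro-spectral}, the remaining first-order drift has
size about $\eps T^{-1/2}$, and the correction has size about $\eps T^{1/2}$.
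Its density meets about $T$ terms of the perturbation, whose sum fluctuates
on the scale $\eps T^{1/2}$. The total drift is therefore about
$\eps T^{-1/2}+\eps^2T$, and $T=\eps^{-2/3}$ gives \eqref{eq:intro-main}.

\paragraph{Organization of the paper.}
Section~\ref{sec:setup} contains the hypotheses and the main theorem.
Section~\ref{sec:static} proves the equilibrium estimates, and
Section~\ref{sec:closure} constructs the corrected charges.
Section~\ref{sec:examples} treats examples.
Appendix~\ref{sec:spectral} proves the spectral theorem, using only
Sections~\ref{sec:facts}, \ref{sec:hierarchy} and~\ref{sec:static}.

\section{Observables, assumptions and the stability statement}
\label{sec:setup}

\subsection{Local families and standard facts}\label{sec:facts}

Let $\A$ be the quasi-local algebra, $\tr$ its normalized trace, and
$\tau_x$ the translations. For an interval $I$, let $\A_I$ be the algebra
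of observables supported in $I$, let $\E_I$ be the normalized partial trace
onto $\A_I$, and let $I^\ell$ be the $\ell$-neighborhood of $I$.

A \emph{local family} is a sequence $w=(w_x)_{x\in\Z}$ with
$w_x\in\A_{[x-r,x+r]}$ for some range $r$, and with finite norm
$\sup_x\|w_x\|$. We write
\[
 W_\Lambda=\sum_{x\in\Lambda}w_x,\qquad \delta_wX=\sum_xi[w_x,X],
\]
and likewise for other letters. A local observable $f$ is identified with
the family $f_x=\tau_xf$.

Let $w$ be a self-adjoint local family. We use the following known facts.
Apart from the displayed subscripts, the constants depend only on
$d$, $\beta$, and bounds for the range and norm of $w$. Translation
invariance is not required.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Lieb--Robinson bound} \cite{LR,NSY}. The derivation $\delta_w$
generates a group of automorphisms, and for $X\in\A_I$,
\[
 \|(1-\E_{I^\ell})e^{t\delta_w}X\|\le C|I|\,e^{\mathsf v|t|-\ell}\|X\|.
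\]
\item \emph{Complex times} \cite{Araki69}; see also \cite[Section~3]{BCP}.
For $X\in\A_I$, the function $z\mapsto e^{z\delta_w}X$ is entire, and
$\|e^{iu\delta_w}X\|\le C_{U,|I|}\|X\|$ for $-U\le u\le U$.
\item \emph{Gibbs state} \cite{Araki75,BR}. As $\Lambda\uparrow\Z$, the
states $\tr(e^{-\beta W_\Lambda}\,\cdot\,)/\tr e^{-\beta W_\Lambda}$
converge to a state $\varphi$ invariant under $e^{t\delta_w}$. It satisfies
$\varphi(XY)=\varphi(Y\,e^{i\beta\delta_w}X)$ for entire $X$. For $\beta>0$
it is the unique KMS state, and for $\beta=0$ it is $\tr$.
\item \emph{Clustering} \cite[Theorem~1]{KK},
\cite[Corollary~I.2]{BC}. If $X,Y$ are supported in intervals at distance
$R\ge1$, then for every $M$,
\[
 |\varphi(XY)-\varphi(X)\varphi(Y)|\le C_MR^{-M}\|X\|\|Y\|.
\]
\end{enumerate}
The references for (F4) give stretched-exponential and exponential decay,
respectively, uniformly in the volume.

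Let $\A_\infty$ be the Fr\'echet algebra of observables with
$\|(1-\E_{[-\ell,\ell]})X\|=O(\ell^{-M})$ for every $M$. Each such $X$ is a
sum of observables in $\A_{[-\ell,\ell]}$ with rapidly decreasing norms.
Consequently $\delta_w$ and $\sum_xx\,i[w_x,\,\cdot\,]$ are continuous on
$\A_\infty$. By (F1), $e^{t\delta_w}$ acts on $\A_\infty$ with seminorm
bounds polynomial in $t$, and by Taylor's formula it is differentiable
there. Identities between derivations are understood on $\A_\infty$.

\subsection{The boost hierarchy}\label{sec:hierarchy}

Fix $n\ge2$ and a self-adjoint local observable $h$.

\begin{assumption}[Commuting boost charges]\label{ass:boost}
There are self-adjoint local observables $q^{(1)}=h,q^{(2)},\dots,q^{(n)}$
whose derivations $\delta_m=\delta_{q^{(m)}}$ commute pairwise and satisfy
\begin{equation}\label{eq:continuity}
 \delta_mh_x=q^{(m+1)}_x-q^{(m+1)}_{x+1}\qquad(1\le m<n).
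\end{equation}
\end{assumption}

For $m=1$, \eqref{eq:continuity} is the continuity equation defining the
energy current. Hokkyo \cite{Hokkyo} has shown that conservation of this
current implies commutativity of the whole hierarchy; see \cite{SSI} for
the relation with the Yang--Baxter equation.

Define the boost derivation by $\bo X=\sum_xx\,i[h_x,X]$. Summation by
parts in \eqref{eq:continuity} and a shift of the summation index give,
respectively,
\begin{equation}\label{eq:boost}
 [\delta_m,\bo]=\delta_{m+1}\quad(m<n),\qquad
 \bo\,\tau_x=\tau_x(\bo+x\delta_1).
\end{equation}
The first identity is the precise form of \eqref{eq:formal}. The flows of
$\delta_1,\dots,\delta_n$ commute, as one sees by differentiating
$e^{-t\delta_k}\delta_me^{t\delta_k}$. By uniqueness in (F3), $\omega$ is
invariant under these flows and under translations. In particular,
\begin{equation}\label{eq:centered}
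 \omega\circ\delta_m=0\qquad(1\le m\le n).
\end{equation}

For $\mathbf t\in\R^{n-1}$ put
$\alpha_{\mathbf t}=\exp(\sum_{m<n}t_m\delta_m)$; a scalar subscript still
denotes the flow of $\delta_1$. In the GNS representation of $\omega$, with
cyclic vector $\Omega$, there are commuting self-adjoint operators
$P=(P_1,\dots,P_{n-1})$ such that
\[
 \alpha_{\mathbf t}(X)\Omega=e^{i\mathbf t\cdot P}X\Omega .
\]
Inner products are antilinear in the first argument. For a local observable
$f$ and a finitely supported sequence $c$, we write
$f[c]=\sum_xc_x(f_x-\omega(f))$.

\subsection{The main stability theorem}

Let $v$ be a self-adjoint local family of range at most $r$ and norm at most
one. Put $\delta^\eps=\delta_1+\eps\delta_v$ and
$\alpha^\eps_t=e^{t\delta^\eps}$, and let $\omega_\eps$ be the Gibbs state
of the family $h+\eps v$.

\begin{theorem}[Stability beyond the time $1/\eps$]\label{thm:main}
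Suppose Assumption~\ref{ass:contract-alias} holds, and let
$\theta_n=3^{2-n}$ and $0\le\beta<\infty$. For every $\eta>0$ there is a
constant $C$ such that, for $0<\eps\le1/4$ and $t\in\R$,
\begin{equation}\label{eq:main}
 \Delta_n(t)\le C\eps^{-\eta}
 \bigl(\eps|t|^{1-\theta_n/2}+\eps^{1+\theta_n/3}|t|\bigr).
\end{equation}
The constant depends only on $\eta,\beta,r$ and the unperturbed chain with
its charges.
\end{theorem}
{\makeatletter\def\@currentlabel{2.1}\label{ass:contract-alias}\makeatother}

The proof is given in Section~\ref{sec:closure}. Since
$(1+\theta_n/3)(1-\theta_n/2)<1$, the theorem implies
\eqref{eq:intro-life}. For $n=2$ it is \eqref{eq:intro-main}.

\subsection{The drift equation}

\begin{lemma}[Trivial densities]\label{lem:gradient}
If $g$ is local, $\tr g=0$ and $\delta_g=0$, then $g=k-\tau_1k$ for some
local $k$. In particular, $\sup_\Lambda\|G_\Lambda\|<\infty$.
\end{lemma}

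\begin{proof}
Choose a one-site basis consisting of the identity and traceless matrices,
and expand $g$ in the product basis. In the formal sum $\sum_xg_x$, the
coefficient of a string is the sum of the coefficients of all its translates
in $g$. The part of this sum acting nontrivially at a site $y$ is a finite
sum, and it commutes with $\A_{\{y\}}$. It therefore vanishes. Thus the
coefficients of $g$ sum to zero on each translation class, and $g$ is a
linear combination of differences of translates. Each such difference
telescopes.
\end{proof}

We say that the perturbation has \emph{order $\rho$} for $Q_n$ if there are
local families $u,w,e$, with range and norm bounded independently of
$\eps$, such that
\begin{equation}\label{eq:order}
 \sup_\Lambda\bigl\|\delta^\eps(Q_{n,\Lambda}+\eps U_\Lambda)
 -\eps^\rho\delta_nW_\Lambda-\eps^{\rho+1}E_\Lambda\bigr\|<\infty .
\end{equation}
Here $\rho\ge1$ is an integer. What matters is that the leading drift lies
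in the range of $\delta_n$.

\begin{lemma}[First-order drift]\label{lem:drift}
Every perturbation has order one, with $u=e=0$ and $w=-v$.
\end{lemma}

\begin{proof}
The observable $\delta_1q^{(n)}$ is traceless and generates the derivation
$[\delta_1,\delta_n]=0$. Hence $\delta_1Q_{n,\Lambda}$ is bounded uniformly
in $\Lambda$, by Lemma~\ref{lem:gradient}. Moreover,
\[
 \delta_vQ_{n,\Lambda}+\delta_nV_\Lambda
 =\sum_{x,y}\bigl(\one_\Lambda(x)-\one_\Lambda(y)\bigr)\,i[v_y,q^{(n)}_x],
\]
and only a bounded number of terms, near the ends of $\Lambda$, are nonzero.
\end{proof}

\section{Equilibrium estimates at a fixed length scale}\label{sec:static}

A centered sum of $L$ local terms has operator norm $O(L)$ and
fluctuations $O(L^{1/2})$. We show that it can be treated as a factor of
size $L^{1/2}$ in the products needed later. We then pass from $\omega$ to
$\omega_\eps$.

\subsection{Moments of local sums}

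\begin{lemma}[Moment bound]\label{lem:moments}
Let $\varphi$ be $\omega$ or $\omega_\eps$, let $(f_x)$ be a local family,
and put $F=\sum_xc_x(f_x-\varphi(f_x))$. For every integer $p\ge1$,
\[
 \varphi\bigl((F^*F)^p\bigr)\le C_p\|c\|_2^{2p}.
\]
\end{lemma}

\begin{proof}
Expand the power into products $g_1\cdots g_{2p}$, where $g_i$ is
$f_{x_i}-\varphi(f_{x_i})$ or its adjoint. For $S\subset\{1,\dots,2p\}$,
define cumulants $K(S)$ recursively by
\[
 \varphi\Bigl(\prod_{i\in S}g_i\Bigr)
 =\sum_{\pi\text{ partition of }S}\ \prod_{S'\in\pi}K(S'),
\]
with the factors on the left in increasing order of $i$. Singletons have
zero cumulant.

Suppose the sites $x_i$, $i\in S$, have diameter $R$. They split into two
groups separated by at least $R/2p$. For large $R$, factors from different
groups commute, and (F4) shows that the moment of each subset of $S$
factorizes up to $O(R^{-M})$. The cumulant $K(S)$ is a polynomial in these
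moments that vanishes when they factorize exactly. Hence
$|K(S)|\le C_M(1+R)^{-M}$. If $k=|S|\ge2$, H\"older's inequality at fixed
relative positions gives
\[
 \sum_{(x_i)_{i\in S}}|K(S)|\prod_{i\in S}|c_{x_i}|
 \le C\|c\|_k^k\le C\|c\|_2^k .
\]
Multiply over the blocks of a partition and sum over partitions.
\end{proof}

\subsection{Tame and localized observables}

We consider families of observables and numbers depending on a length
$L\ge2$, and possibly on other parameters. All constants are uniform over
the family. For nonnegative $a,b$, write
\[
 a\prec b\quad\text{if}\quad
 a\le C_{\eta,M}(L^\eta b+L^{-M})\ \text{ for all }\eta,M>0 .
\]
This relation is transitive and is preserved by multiplication by a fixed
power of $L$.

Call $X$ \emph{tame} if it is entire for $\alpha_t$ and there is a fixed
$N$ such that
\[
 \sup_{|u|\le U}\|\alpha_{iu}X\|\le C_UL^N\qquad\text{for every }U .
\]
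Call $X$ \emph{localized near} an interval $I$, where $|I|\le3L$, if there
are fixed $C_0,N$ such that $\|X\|\le C_0L^N$ and
\[
 \|(1-\E_{I^\ell})X\|\le C_M\ell^{-M}
 \qquad\text{for all $M$ and all }\ell\ge C_0L .
\]
Both properties are preserved by sums, products and adjoints. If $X$ is
localized near $I$ and $w$ is a local family, then
\begin{equation}\label{eq:far}
 \|[w_x,X]\|\le C_M\operatorname{dist}(x,I)^{-M}
 \qquad\text{when }\operatorname{dist}(x,I)\ge CL .
\end{equation}
It follows that $\delta_wX$ is localized near $I$ as well.

\begin{lemma}[Time averages]\label{lem:averages}
Fix $\kappa>0$, and let $s\ge2$ and $L=\lceil s^{1+\kappa}\rceil$. Let $f$
be local, and let $c$ be supported in $I$, with $|I|\le3L$ and
$\|c\|_\infty\le C$. Suppose a complex measure $\mu$ on $\R^{n-1}$ satisfies
$|\mu|(\{|\mathbf t|\ge R\})\le C_Ms(1+R/s)^{-M}$ for all $M$ and $R\ge0$.
Then $\int\alpha_{\mathbf t}(f[c])\,d\mu(\mathbf t)$ is tame and localized
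near $I$.
\end{lemma}

\begin{proof}
Since $\alpha_{iu}$ commutes with the isometries $\alpha_{\mathbf t}$,
tameness follows from (F2). For $\ell\ge L$, split the integral at
$|\mathbf t|=\ell/2\mathsf v$. By (F1), the error in applying $\E_{I^\ell}$
is at most $C_MLs\,(e^{-\ell/2}+(\ell/s)^{-M})$. Finally,
$\ell/s\ge\ell^{\kappa/(1+\kappa)}$.
\end{proof}

\begin{lemma}[Products]\label{lem:products}
Let $X$ be tame.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\|\alpha_{iu}X\|_\omega\prec\|X\|_\omega$, uniformly for
bounded $u$, and $\|X^*\|_\omega\prec\|X\|_\omega$.
\item If $F=\alpha_{\mathbf t}(f[c])$, with $f$ local and $\|c\|_2\le1$,
then $\|FX\|_\omega+\|XF\|_\omega\prec\|X\|_\omega$, uniformly in
$\mathbf t$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\ge0$ and $p\ge2$, distinguishing the cases $b\ge L^{-M}$ and
$b<L^{-M}$ gives $b^{1-1/p}\le L^{M/p}b+L^{-M/2}$. Therefore
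\begin{equation}\label{eq:interpolation}
 a\le C_pL^{N/p}\,b^{1-1/p}\ \text{ for all integers }p\ge2
 \quad\Longrightarrow\quad a\prec b .
\end{equation}
H\"older's inequality for the spectral measure of $P_1$ gives
\[
 \|\alpha_{iu}X\|_\omega=\|e^{-uP_1}X\Omega\|
 \le\|X\|_\omega^{1-1/p}\|\alpha_{ipu}X\|^{1/p}.
\]
This proves the first assertion of (i). The second follows from
$\|X^*\|_\omega^2=\omega(X^*\alpha_{i\beta}X)
=\|\alpha_{i\beta/2}X\|_\omega^2$.

For (ii), put $Z=F^*F$. H\"older's inequality for the spectral measure of
$Z$ gives
\[
 \|FX\|_\omega^2\le\|X\|_\omega^{2-2/p}\,\omega(X^*Z^pX)^{1/p}.
\]
By the KMS identity, invariance of $\omega$, and Lemma~\ref{lem:moments},
\[
 \omega(X^*Z^pX)=\omega\bigl(Z^pX\alpha_{i\beta}(X^*)\bigr)
 \le\omega(Z^{2p})^{1/2}\|X\|\,\|\alpha_{i\beta}(X^*)\|\le C_pL^{2N}.
\]
Thus $\|FX\|_\omega\prec\|X\|_\omega$ by \eqref{eq:interpolation}.

For the other order, we only need the case in which $c$ has at most $CL$
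nonzero entries, and statement (ii) for $XF$ is understood with this
restriction. Then $F$ is tame by (F2), and so is $F^*X^*$. Hence
$\|XF\|_\omega\prec\|F^*X^*\|_\omega\prec\|X^*\|_\omega\prec\|X\|_\omega$.
\end{proof}

\subsection{Transfer to the perturbed Gibbs state}

\begin{lemma}[Local comparison]\label{lem:comparison}
If $I$ is an interval and $0\le X\in\A_I$, then
$\omega_\eps(X)\le Ce^{C\eps|I|}\omega(X)$.
\end{lemma}

\begin{proof}
Let $K,K'$ be finite sums of terms from self-adjoint local families of
bounded range and norm. Suppose the norms of the local terms of $K'-K$ sum
to at most $D$. The operator $Z(u)=e^{-uK'}e^{uK}$ satisfies
\[
 Z'(u)=-Z(u)\,e^{-uK}(K'-K)e^{uK}.
\]
By (F2) and Gronwall's inequality, $\|Z(\beta/2)\|\le e^{CD}$. The
inequality $Z(\beta/2)^*Z(\beta/2)\le e^{2CD}$ is equivalent to
$e^{-\beta K'}\le e^{2CD}e^{-\beta K}$. The roles of $K,K'$ can be
exchanged. Hence each of the two Gibbs states is at most $e^{4CD}$ times
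the other on positive observables.

Take $K=H_\Lambda+\eps V_\Lambda$ with $\Lambda\supset I$. Obtain $K'$ by
deleting the terms that cross an end of $I$ and the perturbing terms inside
$I$. Then $D\le C+\eps|I|$. The Gibbs state of $K'$ factorizes, and its
restriction to $\A_I$ does not depend on $\eps$. Apply the comparison for
the given $\eps$ and for $\eps=0$, and let $\Lambda\uparrow\Z$.
\end{proof}

Write $\sd_\eps(X)=\|X-\omega_\eps(X)\|_{\omega_\eps}$. This seminorm is
invariant under $\alpha_t^\eps$ and is at most $\|X\|_{\omega_\eps}$.

\begin{lemma}[Summation over blocks]\label{lem:blocks}
Suppose $\eps L\le2$ and $|\Lambda|\ge L$. Partition $\Lambda$ into
consecutive intervals $I$ of $L$ sites, the last possibly shorter. If each
$X_I$ is localized near $I$, with uniform constants, then
\[
 |\Lambda|^{-1/2}\sd_\eps\Bigl(\sum_IX_I\Bigr)
 \le CL^{-1/2}\max_I\|X_I\|_\omega+C_ML^{-M}.
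\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:comparison} to $Y^*Y$, where $Y=\E_{I^\ell}X_I$ and
$\ell=\lceil C_0L\rceil$. This gives
$\sd_\eps(X_I)\le C\|X_I\|_\omega+C_ML^{-M}$.

Consider two blocks whose positions in the partition differ by $k$. If $k$
exceeds a suitable constant, localize both observables with
$\ell=\lfloor kL/4\rfloor$. Their supports are then at distance at least
$kL/4$, so (F4) bounds the covariance by $C_M(kL)^{-M}$. For the remaining
pairs use the Cauchy--Schwarz inequality. There are at most $2|\Lambda|/L$
blocks, and summing the covariances proves the lemma.
\end{proof}

\section{Corrected charges and longer intervals}\label{sec:closure}

We combine Theorem~\ref{thm:spectral} with the preceding estimates. The
averaging time $T$ is left free until the end. Put $\theta=\theta_n$.

\begin{proposition}[Drift after averaging]\label{prop:drift}
Suppose the perturbation has order $\rho$ for $Q_n$. For every $\eta>0$,
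every $T\in[2,\eps^{-2/3}]$ and every $t\in\R$,
\begin{equation}\label{eq:drift-bound}
 \Delta_n(t)\le C\eps+C\eps^{\rho}\,T^{-\theta/2+\eta}\,(T+|t|).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The correction.} With $w$ as in \eqref{eq:order}, define for each
interval $I$
\[
 A_I=\delta_nW_I,\qquad
 \bar A_I=\frac1T\int_0^T\alpha_s(A_I)\,ds,\qquad
 \chi_I=\int_0^T\Bigl(1-\frac sT\Bigr)\alpha_s(A_I)\,ds .
\]
These observables are additive in $I$. Integration by parts gives
$\delta_1\chi_I=\bar A_I-A_I$. The corrected charge
$\widetilde Q_\Lambda=Q_{n,\Lambda}+\eps U_\Lambda+\eps^\rho\chi_\Lambda$
therefore satisfies
\begin{equation}\label{eq:corrected}
 \delta^\eps\widetilde Q_\Lambda
 =\eps^\rho\bar A_\Lambda
  +\eps^{\rho+1}\bigl(\delta_v\chi_\Lambda+E_\Lambda\bigr)+R_\Lambda,
 \qquad\sup_\Lambda\|R_\Lambda\|<\infty .
\end{equation}

\emph{Estimates on one block.} Fix $0<\kappa\le1/2$ and set
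$L=\lceil T^{1+\kappa}\rceil$, so that $\eps L\le2$. Let $|I|\le L$.
Expand each $\tau_{-x}w_x$ in a fixed basis of a finite-dimensional local
algebra. This writes $W_I-\omega(W_I)$ as a sum of a fixed number of
observables $f[c]$, with $c$ bounded and supported in $I$. By
Theorem~\ref{thm:spectral}, and by Lemma~\ref{lem:moments} for $t'\le1$,
\[
 \sup_{0\le t'\le T}\Bigl\|\int_0^{t'}\alpha_s(A_I)\,ds\Bigr\|_\omega
 \le CL^{1/2}T^{1-\theta/2+\kappa}.
\]
The observable $\chi_I$ is the average of these integrals over
$t'\in[0,T]$. Hence
\begin{equation}\label{eq:block1}
 \|\chi_I\|_\omega+T\|\bar A_I\|_\omega\le CL^{1/2}T^{1-\theta/2+\kappa}.
\end{equation}

By Lemma~\ref{lem:averages}, $\chi_I$ and $\bar A_I$ are tame and localized
near $I$. By \eqref{eq:far}, there is an interval $I'$ with $|I'|\le CL$
such that
\[
 \bigl\|\delta_v\chi_I-i[V_{I'}-\omega(V_{I'}),\chi_I]\bigr\|\le C_ML^{-M}.
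\]
The centered sum in this commutator is a sum of a fixed number of
observables $f[c]$, with $c$ supported in $I'$ and $\|c\|_2\le CL^{1/2}$.
Lemma~\ref{lem:products}(ii) yields
\begin{equation}\label{eq:block2}
 \|\delta_v\chi_I\|_\omega\prec L^{1/2}\|\chi_I\|_\omega .
\end{equation}

\emph{Summation and integration.} Apply Lemma~\ref{lem:blocks} to
\eqref{eq:block1} and \eqref{eq:block2}. For $|\Lambda|\ge L$ we obtain
\[
 \sd_\eps(\chi_\Lambda)+T\sd_\eps(\bar A_\Lambda)
 +T^{-1/2}\sd_\eps(\delta_v\chi_\Lambda)
 \le C|\Lambda|^{1/2}T^{1-\theta/2+2\kappa}.
\]
Lemma~\ref{lem:moments} also gives
$\sd_\eps(U_\Lambda)+\sd_\eps(E_\Lambda)\le C|\Lambda|^{1/2}$.

The increment in \eqref{eq:Delta} has mean zero in the invariant state
$\omega_\eps$. Integrating along the perturbed evolution, we conclude that
\[
 \|\alpha_t^\eps(Q_{n,\Lambda})-Q_{n,\Lambda}\|_{\omega_\eps}
 \le2\sd_\eps(\eps U_\Lambda+\eps^\rho\chi_\Lambda)
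    +|t|\sd_\eps(\delta^\eps\widetilde Q_\Lambda).
\]
Insert \eqref{eq:corrected}, divide by $|\Lambda|^{1/2}$, and let
$|\Lambda|\to\infty$. The term $R_\Lambda$ disappears, leaving
\[
 \Delta_n(t)\le C\eps+C\eps^\rho T^{-\theta/2+2\kappa}
 \Bigl(T+|t|\bigl(1+\eps T^{3/2}+\eps T^{\theta/2}\bigr)\Bigr).
\]
Since $\eps T^{3/2}\le1$, taking $2\kappa\le\eta$ proves
\eqref{eq:drift-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:drift} and~\ref{lem:moments} give the elementary bound
$\Delta_n(t)\le C\eps|t|$, which suffices for $|t|\le2$. For $|t|\ge2$, use
Proposition~\ref{prop:drift} with $\rho=1$ and
$T=\min\{|t|,\eps^{-2/3}\}\ge2$. Then $T^\eta\le\eps^{-\eta}$ and
\[
 1\le T^{-\theta/2}(T+|t|)\le2|t|^{1-\theta/2}+2\eps^{\theta/3}|t| .
\]
This is \eqref{eq:main}.
\end{proof}

\begin{corollary}[Perturbations of higher order]\label{cor:order}
If the perturbation has order $\rho$ for $Q_n$, then for every $\eta>0$ and
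$0<\eps\le1/4$,
\[
 \Delta_n(t)\le C\eps+C\eps^{\rho+\theta_n/3-\eta}\bigl(\eps^{-2/3}+|t|\bigr).
\]
In particular, $\sup_{|t|\le\eps^{-a}}\Delta_n(t)\to0$ whenever
$a<\rho+3^{1-n}$.
\end{corollary}

\begin{proof}
Take $T=\eps^{-2/3}$ in Proposition~\ref{prop:drift}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{XYZ chains, exchange chains, and ladders}

Assumption~\ref{ass:boost} holds for every $n$ for the XYZ density
\[
 h=J_1\sigma^1_0\sigma^1_1+J_2\sigma^2_0\sigma^2_1+J_3\sigma^3_0\sigma^3_1,
 \qquad J_1,J_2,J_3\in\R,
\]
and for the $SU(d)$ chain, in which $h$ exchanges two neighboring sites
\cite{Tetelman,SW,Hokkyo}. Theorem~\ref{thm:main} thus covers these chains
with weak external fields of any direction and profile, weak bond
disorder or dimerization, and weak further-neighbor couplings.

The assumption also passes to finitely many uncoupled chains placed side by
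side, with the densities $q^{(m)}$ added. The theorem therefore applies to
the total charges of a ladder with weak rung couplings.

\subsection{Second-neighbor exchange}

Let $\Pi_x$ exchange the sites $x,x+1$, and let $N_x=\Pi_x\Pi_{x+1}\Pi_x$
exchange $x,x+2$. For $d=2$, the choice $h_x=\Pi_x$, $v_x=N_x$ is the
$J_1$--$J_2$ Heisenberg chain with $J_2/J_1=\eps$.

\begin{proposition}[No relaxation on the kinetic time scale]\label{prop:j1j2}
For $h_x=\Pi_x$ and $v_x=\pm N_x$, the perturbation has order two for every
$Q_n$. Consequently $\sup_{|t|\le\eps^{-a}}\Delta_n(t)\to0$ for every
$a<2+3^{1-n}$. For the energy current, every $a<7/3$ is allowed.
\end{proposition}

\begin{proof}
The deformation is that of \cite{BBL}, and its first-order term was
identified in \cite{SM}. We give the argument because \eqref{eq:order} also
requires the form of the second-order term. Replacing $\eps$ by $-\eps$ in
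the algebra below, it suffices to treat $v_x=N_x$.

Let $\mathfrak g$ be the Lie algebra of derivations generated by
self-adjoint local observables. We construct formal power series
$D_m(\eps)$ with coefficients in $\mathfrak g$ such that
\begin{equation}\label{eq:deformation}
 D_m(0)=\delta_m,\qquad D_m'=[\mathcal B,D_m],\qquad
 \mathcal B=\sum_xx\,i[\tau_xg(\eps),\,\cdot\,].
\end{equation}
Here $g(\eps)$ is a density for $D_2(\eps)$, chosen order by order, with
$g(0)=i[\Pi_0,\Pi_1]$.

Suppose the series are defined through order $k$ and the differential
equation holds modulo $\eps^k$. By the Jacobi identity, $[D_m,D_l]$ solves
the same linear equation modulo $\eps^k$, with zero initial value. It
therefore vanishes modulo $\eps^{k+1}$. The traceless density $D_mg$
generates $[D_m,D_2]$, so its coefficient of order $k$ is a discrete
gradient, by Lemma~\ref{lem:gradient}. Summation by parts in
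$[\mathcal B,D_m]=-\sum_xx\,i[\tau_x(D_mg),\,\cdot\,]$ shows that the
coefficient of order $k$ of this derivation lies in $\mathfrak g$. This
defines the next coefficient of $D_m$. By induction, the series exist and
commute.

Put $\gamma_x=[\Pi_x,\Pi_{x+1}]$ and
$\zeta_x=[\Pi_x,[\Pi_{x+1},\Pi_{x+2}]]$. The only nonzero commutators
$[\gamma_x,\Pi_y]$ are
\begin{align*}
 [\gamma_x,\Pi_{x-1}]&=-\zeta_{x-1},&
 [\gamma_x,\Pi_x]&=2N_x-2\Pi_{x+1},\\
 [\gamma_x,\Pi_{x+2}]&=\zeta_x,&
 [\gamma_x,\Pi_{x+1}]&=2\Pi_x-2N_x .
\end{align*}
Hence $D_1'(0)$ and $\delta_3=[\delta_2,\bo]$ are generated, respectively,
by the formal sums
\[
 -\sum_{x,y}x\,[\gamma_x,\Pi_y]=\sum_x(\zeta_x-2\Pi_x),\qquad
 -\sum_{x,y}y\,[\gamma_x,\Pi_y]=\sum_x(2N_x-2\zeta_x-4\Pi_x).
\]
It follows that, for some local observable $w$,
\[
 (1+4\eps)D_1+\tfrac\eps2D_3=\delta^\eps+\eps^2\delta_w+O(\eps^3).
\]
The left side commutes with $D_n$, so
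$[\delta^\eps,D_n]=\eps^2[\delta_n,\delta_w]+O(\eps^3)$.

Let $q^{(n)}+\eps u$ be a density for $D_n$ truncated after order two. Then
$\delta^\eps(q^{(n)}+\eps u)-\eps^2\delta_nw$ is a cubic polynomial in
$\eps$ with traceless local coefficients. Its coefficients of order at most
two generate the zero derivation, so their sums over $\Lambda$ are bounded
by Lemma~\ref{lem:gradient}. Taking $e$ to be the cubic coefficient gives
\eqref{eq:order} with $\rho=2$. Now apply Corollary~\ref{cor:order}.
\end{proof}

\subsection{The heat current autocorrelation}

Suppose $v$ is translation invariant. The energy current density is
quadratic in the energy density, so that of the perturbed chain is
$j^\eps=q^{(2)}+\eps j'$, with $j'$ of bounded range and norm. Define
\[
 \mathcal C_\eps(t)=\operatorname{Re}\sum_x
 \Bigl(\omega_\eps\bigl(\alpha^\eps_t(j^\eps_x)\,j^\eps_0\bigr)
       -\omega_\eps(j^\eps)^2\Bigr).
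\]
The sum converges absolutely by (F1) and (F4).

\begin{corollary}[Ballistic plateau]\label{cor:plateau}
Let $0<a<4/3$, or $0<a<7/3$ in the setting of
Proposition~\ref{prop:j1j2}. As $\eps\to0$,
\[
 \sup_{|t|\le\eps^{-a}}|\mathcal C_\eps(t)-\mathcal C_\eps(0)|\to0,
 \qquad
 \sup_{\nu\ge\eps^a}\Bigl|\nu\int_0^\infty e^{-\nu t}\mathcal C_\eps(t)\,dt
                  -\mathcal C_\eps(0)\Bigr|\to0 .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:moments},
\[
 2\bigl(\mathcal C_\eps(0)-\mathcal C_\eps(t)\bigr)
 =\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}
   \|\alpha^\eps_t(J^\eps_\Lambda)-J^\eps_\Lambda\|^2_{\omega_\eps}
 \le\bigl(\Delta_2(t)+C\eps\bigr)^2 .
\]
This gives the first limit. For the second, use the first with a slightly
larger $a$, together with $|\mathcal C_\eps(t)|\le\mathcal C_\eps(0)\le C$.
\end{proof}

Thus the regularized Green--Kubo integral keeps its ballistic form down to
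frequency $\eps^a$. The corollary gives no bound at zero frequency.

\subsection{Optimality of the spectral exponent}\label{sec:sharp}

Take $h=\frac12(\sigma^1_0\sigma^1_1+\sigma^2_0\sigma^2_1)$, $\beta=0$ and
$f=\sigma^3_0$. After the Jordan--Wigner transformation, $H$ and $Q_2$ are
quadratic, with one-particle symbols $2\cos p$ and $\pm2\sin2p$. A
transition from $p-k/2$ to $p+k/2$ changes them, up to sign, by
$\lambda_1=4\sin p\sin(k/2)$ and $\lambda_2=4\cos2p\sin k$. For $n=2$, the
left side of \eqref{eq:intro-spectral} is a positive constant times
\[
 \int_{-\pi}^{\pi}|\hat c(k)|^2\int_{-\pi}^\pi
 \lambda_2^2\,\frac{\sin^2(t\lambda_1/2)}{\lambda_1^2}\,dp\,dk .
\]
For $k$ near $\pi/2$, the range $|p|\le1/(4t)$ contributes at least a
constant times $t$ to the inner integral. Hence
\eqref{eq:intro-spectral} fails with any power of $t$ smaller than one.

\appendix

\section{The low-frequency estimate for the unperturbed chain}
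\label{sec:spectral}

\begin{theorem}[Low-frequency estimate]\label{thm:spectral}
Suppose Assumption~\ref{ass:boost} holds and $0\le\beta<\infty$. For every
local observable $f$ and every $\eta>0$, there is a constant $C$ such that
\[
 \Bigl\|\int_0^t\alpha_s\bigl(\delta_n(f[c])\bigr)\,ds\Bigr\|_\omega^2
 \le C\,t^{2-\theta_n+\eta}\|c\|_2^2
\]
for all $t\ge1$ and all finitely supported $c$.
\end{theorem}

Throughout the appendix, $m=n-1$ and $a=\delta_nf$. By \eqref{eq:centered},
$\omega(a)=0$ and $\delta_n(f[c])=a[c]$. We first bound the spectral mass of
$a[c]\Omega$ where all $m$ frequencies are small. The restrictions on
$P_2,\dots,P_m$ are then removed by induction. For the energy current,
$m=1$ and the second step is not needed.

\subsection{The variation of the Gibbs state}

By \eqref{eq:boost}, the derivative of
$\alpha_{-\mathbf t}\bo\alpha_{\mathbf t}$ with respect to $t_k$ is
$-\delta_{k+1}$. Hence
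\begin{equation}\label{eq:shear}
 \bo\,\alpha_{\mathbf t}
 =\alpha_{\mathbf t}\Bigl(\bo-\sum_{k=1}^mt_k\delta_{k+1}\Bigr).
\end{equation}
The functional $\omega\circ\bo$ vanishes for $\beta=0$. For $\beta>0$ the
next lemma replaces this property.

\begin{lemma}[Boost of the state]\label{lem:state}
The functional $\omega\circ\bo$ is invariant under $\alpha_{\mathbf t}$. If
$Y$ is tame and localized near $[-L,L]$, then
$|\omega(\bo Y)|\prec L^{1/2}\|Y\|_\omega$.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq:shear} and \eqref{eq:centered}.

For a large constant $C_1$, choose a $1$-Lipschitz function $b$ with
$b(x)=x$ for $|x|\le C_1L$ and $b(x)=0$ for $|x|\ge2C_1L$. Put
$B_L=\sum_xb(x)h_x$. By \eqref{eq:far},
$\|\bo Y-i[B_L,Y]\|\le C_ML^{-M}$. By \eqref{eq:continuity},
\[
 \delta_1B_L=\sum_x\bigl(b(x)-b(x-1)\bigr)q^{(2)}_x .
\]
This sum has mean zero, so Lemma~\ref{lem:moments} gives
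$\|P_1B_L\Omega\|\le CL^{1/2}$. The KMS identity yields
\[
 \omega([B_L,Y])=\langle B_L\Omega,(1-e^{-\beta P_1})Y\Omega\rangle
 =\int_0^\beta\langle P_1B_L\Omega,\alpha_{iu}(Y)\Omega\rangle\,du .
\]
Apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:products}(i).
\end{proof}

\subsection{The commutator estimate at one time scale}

For $\lambda\in\R^m$ and $s\ge0$, set
\[
 g_s(\lambda)=e^{-s^2|\lambda|^2/2},\qquad
 \Phi_s(\lambda)=\lambda_m\,g_s(\lambda)^2,
\]
and define the nondecreasing function
\[
 \Gamma(S)=\sup_{0\le s\le S}\ \sup_{\|c\|_2\le1}\
           s\,\|g_s(P)\,a[c]\Omega\|^2 .
\]
It is finite, since $\Gamma(S)\le CS$ by Lemma~\ref{lem:moments}.

For a Schwartz function
$\Phi(\lambda)=\int\check\Phi(\mathbf t)e^{i\mathbf t\cdot\lambda}d\mathbf t$,
write $\Phi\star F=\int\check\Phi(\mathbf t)\alpha_{\mathbf t}(F)\,d\mathbf t$.
The integral converges in $\A_\infty$, and
$(\Phi\star F)\Omega=\Phi(P)F\Omega$.

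\begin{lemma}[One-scale estimate]\label{lem:onescale}
For every $\kappa>0$, all $s\ge2$ and all $\|c\|_2,\|c'\|_2\le1$,
\begin{equation}\label{eq:onescale}
 \bigl|\langle a[c']\Omega,(\partial_m\Phi_s)(P)\,a[c]\Omega\rangle\bigr|
 \le C_\kappa s^{-1+\kappa}\bigl(1+\Gamma(s)^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Reduction to one interval.} Put $L=\lceil s^{1+\kappa}\rceil$. We must
bound the norm on $\ell^2(\Z)$ of the translation-invariant matrix
\[
 \mathcal M(x,y)=\omega\bigl(a_x^*\,((\partial_m\Phi_s)\star a_y)\bigr).
\]
The function $\partial_m\Phi_s$ is a fixed Schwartz function of $s\lambda$.
For $|\mathbf t|\le|x-y|/4\mathsf v$, (F1) and (F4) give
$|\omega(a_x^*\alpha_{\mathbf t}a_y)|\le C_M(1+|x-y|)^{-M}$. The other times
contribute at most $C_M(|x-y|/s)^{-M}$. Hence
$|\mathcal M(x,y)|\le C_M|x-y|^{-M}$ for $|x-y|\ge L$ and every $M$.

Partition $\Z$ into intervals of $L$ sites. By the Schur test, the part of
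$\mathcal M$ outside the three central block diagonals has norm
$O(L^{-M})$. The norm of each block diagonal is the largest norm of its
blocks. By translation invariance, it suffices to prove
\eqref{eq:onescale} for $c,c'$ supported in $[-L,L]$.

\emph{The boost identity.} Set $F=f[c]$, $G=a[c']$ and $X=\Phi_s\star F$.
Multiplication of $\check\Phi_s$ by $-t_k$ replaces $\Phi_s$ by
$i\partial_k\Phi_s$. Therefore \eqref{eq:shear} gives
\[
 (\bo X)\Omega=\Phi_s(P)(\bo F)\Omega
   +i\sum_{k=1}^m(\partial_k\Phi_s)(P)(\delta_{k+1}F)\Omega .
\]
Here $\delta_{m+1}F=a[c]$, while $(\delta_{k+1}F)\Omega=iP_{k+1}F\Omega$ for
$k<m$. Pair with $G\Omega$ and use
$G^*\bo X=\bo(G^*X)-(\bo G)^*X$. We obtain
\begin{equation}\label{eq:identity}
\begin{split}
 i\langle G\Omega,(\partial_m\Phi_s)(P)\,a[c]\Omega\rangle
 ={}&\omega\bigl(\bo(G^*X)\bigr)
 +\sum_{k<m}\langle G\Omega,(\lambda_{k+1}\partial_k\Phi_s)(P)F\Omega\rangle\\
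 &-\langle(\bo G)\Omega,\Phi_s(P)F\Omega\rangle
  -\langle G\Omega,\Phi_s(P)(\bo F)\Omega\rangle .
\end{split}
\end{equation}

\emph{The two-point terms.} By scaling,
\[
 |\Phi_s|\le C/s,\qquad |\lambda_1\Phi_s|\le C/s^2,\qquad
 |\lambda_{k+1}\partial_k\Phi_s|\le C/s .
\]
The second identity in \eqref{eq:boost} gives
\[
 \bo F=(\bo f)[c]+\delta_1\bigl(f[\tilde c]\bigr)+\text{const},
 \qquad \tilde c_x=xc_x,\quad\|\tilde c\|_2\le L,
\]
and a similar formula holds for $\bo G$. The observables $\bo f$ and
$\bo a$ are local. The constants do not contribute to \eqref{eq:identity},
because $\Phi_s(P)\Omega=0$. By Lemma~\ref{lem:moments}, all terms on the
right of \eqref{eq:identity} except the first are bounded by
\[
 C(s^{-1}+Ls^{-2})\le Cs^{-1+\kappa}.
\]

\emph{The variation of the state.} Factor $X=g_s\star X'$, where
$X'=(\lambda_mg_s)\star F$. The kernel of $g_s$ is real and even.
Invariance of $\omega\circ\bo$ therefore allows us to move this average
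onto $G$:
\[
 \omega\bigl(\bo(G^*X)\bigr)=\omega(\bo Y),\qquad Y=(g_s\star G)^*X' .
\]
By Lemma~\ref{lem:averages}, both factors of $Y$ are tame and localized near
$[-L,L]$. The kernel of $\lambda_mg_s$ has $L^1$ norm $C/s$. Integrating
Lemma~\ref{lem:products}(ii) against this kernel, and then using
Lemma~\ref{lem:products}(i), gives
\[
 \|Y\|_\omega\prec s^{-1}\|g_s\star G\|_\omega
 \le s^{-3/2}\,\Gamma(s)^{1/2}.
\]
By Lemma~\ref{lem:state},
$|\omega(\bo Y)|\prec L^{1/2}s^{-3/2}\Gamma(s)^{1/2}$. Since
$L^{1/2}s^{-3/2}\le Cs^{-1+\kappa/2}$, this proves \eqref{eq:onescale}.
\end{proof}

\subsection{Summation over scales}

\begin{proposition}[Joint small frequencies]\label{prop:joint}
For every $\eta>0$ and all $S\ge1$,
\[
 \|g_S(P)\,a[c]\Omega\|^2\le C_\eta S^{-1+\eta}\|c\|_2^2 .
\]
\end{proposition}

\begin{proof}
We have the pointwise inequality
\[
 \partial_s\bigl(s\,g_s^2\bigr)=(1-2s^2|\lambda|^2)g_s^2
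 \le(1-2s^2\lambda_m^2)g_s^2=\partial_m\Phi_s .
\]
Integrate it against the spectral measure of $a[c]\Omega$, with
$\|c\|_2\le1$. For $s\ge2$, Lemma~\ref{lem:onescale} gives
\[
 \frac d{ds}\Bigl(s\,\|g_s(P)\,a[c]\Omega\|^2\Bigr)
 \le C_\kappa s^{-1+\kappa}\bigl(1+\Gamma(s)^{1/2}\bigr).
\]
Integrate from $s=2$ and take suprema. Since $\Gamma(2)\le C$ and $\Gamma$
is nondecreasing,
\[
 \Gamma(S)\le C_\kappa S^\kappa\bigl(1+\Gamma(S)^{1/2}\bigr)\qquad(S\ge1).
\]
Thus $\Gamma(S)\le C_\kappa S^{2\kappa}$, and we take $\kappa=\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We show by induction on $n$ that, for every local $f$ and all $T\ge1$,
\begin{equation}\label{eq:window}
 \bigl\|\one_{\{|P_1|\le1/T\}}(\delta_nf)[c]\Omega\bigr\|^2
 \le C\,T^{-\theta_n+\eta}\|c\|_2^2 .
\end{equation}
Put $S=T^{\theta_n}\le T$. If $|\lambda_1|\le1/T$, then either all
$|\lambda_k|$ are at most $1/S$, or $S^2\lambda_k^2\ge1$ for some $k\ge2$.
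Hence
\[
 \one_{\{|\lambda_1|\le1/T\}}\le e^mg_S(\lambda)^2
   +S^2\sum_{k=2}^m\lambda_k^2\,\one_{\{|\lambda_1|\le1/T\}} .
\]
Integrate against the spectral measure of $a[c]\Omega$. By
Proposition~\ref{prop:joint}, the first term contributes at most
$CT^{-\theta_n+\eta}\|c\|_2^2$. For $n=2$ the sum is empty, and the proof of
\eqref{eq:window} is complete.

For $n\ge3$, note that $iP_ka[c]\Omega=(\delta_ka)[c]\Omega$. The induction
hypothesis applies with index $k<n$ and the local observable $a$. Since
$\theta_k\ge3\theta_n$, the $k$-th term contributes at most
$CS^2T^{-3\theta_n+\eta}\|c\|_2^2=CT^{-\theta_n+\eta}\|c\|_2^2$. This proves
\eqref{eq:window}.

Finally, for $t\ge1$,
\[
 \Bigl|\int_0^te^{is\lambda_1}ds\Bigr|^2
 \le4\min\{t^2,\lambda_1^{-2}\}
 \le4+8\int_1^tT\,\one_{\{|\lambda_1|\le1/T\}}\,dT .
\]
Integrating against the same spectral measure and using \eqref{eq:window}
and Lemma~\ref{lem:moments} gives the theorem.
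\end{proof}

\end{document}
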